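\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\ld}{\lambda}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Cos}{Cos}

\begin{document}

\title{Orders and valencies of weak metacirculants\\ which are not metacirculants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weak metacirculant is a graph with a vertex-transitive metacyclic group of automorphisms, and it is split if this group can be chosen to be split. Every metacirculant is a split weak metacirculant. The converse is known to hold for graphs of prime power order and to fail in general. We first determine all orders for which the converse holds, which solves a problem of Cui and Zhou. We then determine all orders of non-split weak metacirculants, and hence all integers $N$ such that every weak metacirculant of order $N$ is a metacirculant. Finally, we prove that a connected split weak metacirculant of valency $d$ which is not a metacirculant exists exactly when $d\geq5$, and that a connected non-split weak metacirculant of valency $d$ exists exactly when $d\geq 3$.
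\end{abstract}

\section{Introduction}

A group $G$ is \emph{metacyclic} if $G=\gen{\s}\gen{\tau}$ with $\gen{\s}$ normal in $G$. It is \emph{split metacyclic} if $\s$ and $\tau$ can be chosen with $\gen{\s}\cap\gen{\tau}=1$, and we then write $G=\gen{\s}:\gen{\tau}$. Following Maru\v{s}i\v{c} and \v{S}parl \cite{MS}, we call a graph a \emph{weak metacirculant} if some metacyclic group of automorphisms is transitive on its vertices. Following Li, Song and Wang \cite{LWS}, we call a weak metacirculant \emph{split} if some such group is split, and \emph{non-split} otherwise. These notions extend the \emph{metacirculants} of Alspach and Parsons \cite{AP}. A metacirculant has an automorphism $\s$ consisting of $m$ cycles of the same length $n\geq 2$, together with an automorphism $\tau$ which normalizes $\gen{\s}$, permutes the $m$ orbits of $\gen{\s}$ cyclically, and has a cycle of length $m$ on the vertices.

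Every metacirculant is a split weak metacirculant \cite[Lemma~2.2]{LWS}, so there are three nested classes of graphs. Maru\v{s}i\v{c} and \v{S}parl asked whether the smallest and the largest of them differ, and examples showing that they do were given in \cite{AS,LS}. Zhou and Zhou \cite[Theorem~1.1]{ZZ} proved that a connected split weak metacirculant of odd prime power order is a metacirculant, and Cui and Zhou \cite{CZ1} proved the same for powers of $2$. For general orders there are split weak metacirculants which are not metacirculants \cite{CZ2,CZ3}; they are called \emph{pseudo metacirculants}. This led Cui and Zhou \cite[Problem~B]{CZ2} to the following problem.

\medskip
\noindent\textbf{Problem A}\; For which integers $N$ is there a pseudo metacirculant of order $N$?
\medskip

Our first result solves this problem, and so gives the exact range of orders for which the theorem of Zhou and Zhou is valid.

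\begin{theorem}\label{pseudo}
There exists a pseudo metacirculant of order $N$ if and only if $N$ has prime divisors $p$ and $q$ such that one of the following holds, where $p^\alpha$ is the largest power of $p$ dividing $N$:
\begin{enumerate}[\rm (a)]
\item $\alpha\geq3$ and $q\mid p-1$;
\item $p=2$, $\alpha\geq3$ and $4\mid q-1$;
\item $p$ is odd, $\alpha\geq4$ and $p^{\lceil\alpha/2\rceil+1}\mid q-1$.
\end{enumerate}
\end{theorem}

Existence in cases (a) and (b) is due to Cui and Zhou \cite[Theorem~1.1]{CZ2}; we include short proofs to keep the paper self-contained. In the other direction, the preprint \cite{CZ2} excludes square-free orders, and its Theorem~1.2 asserts that (a) or (b) is necessary when $N$ has just two prime divisors. Case (c) shows that this assertion has to be amended: there is a pseudo metacirculant of order $3^4\cdot109$. There is none of order $3^5\cdot 109$, so the set of orders in Problem~A is not closed under taking multiples.

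Our second result settles the corresponding problem for the other inclusion.

\begin{theorem}\label{nonsplit}
There exists a non-split weak metacirculant of order $N$ if and only if one of the following holds:
\begin{enumerate}[\rm (a)]
\item $8\mid N$ and $N\geq32$;
\item $p^6\mid N$ for some odd prime $p$;
\item $p^4q\mid N$ for some odd primes $p$ and $q$ with $p\mid q-1$.
\end{enumerate}
\end{theorem}

A graph and its complement have the same automorphisms, so both theorems remain true if the graphs are required to be connected. Together they answer the question of Maru\v{s}i\v{c} and \v{S}parl for each order.

\begin{cor}
Let $N\geq 2$. Every weak metacirculant of order $N$ is a metacirculant if and only if either $N\in\{8,16,24\}$, or $N$ has no divisor of the form
\[
8,\qquad p^6,\qquad p^3q\ \text{ with } q\mid p-1,\qquad p^4q\ \text{ with } p\mid q-1,
\]
where $p$ and $q$ are primes.
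\end{cor}

In particular, the smallest non-split weak metacirculants have $32$ vertices, and the smallest pseudo metacirculants have $40$. Our third result replaces the order by the valency.

\begin{theorem}\label{valency}
Let $d$ be a positive integer.
\begin{enumerate}[\rm (a)]
\item There exists a connected pseudo metacirculant of valency $d$ if and only if $d\geq5$.
\item There exists a connected non-split weak metacirculant of valency $d$ if and only if $d\geq3$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} contains notation and basic facts. In Section~\ref{sec:bad} we study the primes that prevent a transitive metacyclic group from having generators as in the definition of a metacirculant. All the non-existence results rest on that section. In Section~\ref{sec:con} we give two constructions of pseudo metacirculants. Theorems~\ref{pseudo}, \ref{nonsplit} and \ref{valency} are proved in Sections~\ref{sec:pseudo}, \ref{sec:nonsplit} and \ref{sec:valency}, respectively.

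\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

Groups are finite and act on the right. Graphs are finite, simple and undirected, and have at least two vertices. We write $u\sim v$ for adjacency and $\G[B]$ for the subgraph of $\G$ induced on $B$. The order of a group element $g$ is $o(g)$, the derived subgroup of $G$ is $G'$, and the stabilizer of a point $v$ is $G_v$. For a set $\pi$ of primes, $g_\pi$ is the $\pi$-part of $g$ and $\pi'$ is the complementary set. We often use the fact that a point stabilizer in a transitive permutation group contains no non-trivial normal subgroup, and in particular no non-trivial central element.

Let $\nu_p$ be the $p$-adic valuation. For positive integers $t$ and $x$ put $[t]_x=1+x+\dots+x^{t-1}$. It is standard that
\begin{equation}\label{lte}
\nu_p([t]_x)=\nu_p(t)\quad\text{if $p$ is odd and $p\mid x-1$, or if $p=2$ and $4\mid x-1$.}
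\end{equation}
If $\s^\tau=\s^r$, then induction on $t$ gives
\begin{equation}\label{power}
(\tau^i\s^l)^t=\tau^{it}\s^{l[t]_{r^i}}.
\end{equation}
A metacyclic group is supersoluble, so its Sylow subgroup for the largest prime divisor of its order is normal.

\subsection{Cayley graphs and coset graphs}

Let $H$ be a core-free subgroup of $G$, and let $D=D^{-1}\subseteq G\setminus H$ be a union of double cosets of $H$. The \emph{coset graph} $\Cos(G,H,D)$ has the right cosets of $H$ as vertices, with $Hx\sim Hgx$ for $g\in D$. It admits $G$ as a vertex-transitive group of automorphisms, has valency $|D|/|H|$, and is connected exactly when $\gen{H,D}=G$. Every graph with a vertex-transitive group $G$ arises in this way, with $H=G_v$ and $D=\{g\in G\mid v^g\sim v\}$. The $H$-orbit of $v^g$ has length $|H:H\cap H^g|$, as does that of $v^{g^{-1}}$. It is \emph{self-paired} if $HgH=Hg^{-1}H$, or equivalently if some element of $Hg$ interchanges $v$ and $v^g$.

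For $H=1$ we obtain the \emph{Cayley graph} $\Cay(G,D)$. It is a \emph{graphical regular representation} (GRR) of $G$ if $G$ is its full automorphism group. We need the following part of the theorem of Hetzel and Godsil \cite{Godsil}; see also \cite[Theorem~2.1]{MT}.

\begin{prop}\label{grr}
A non-abelian group of order at least $32$ has a GRR unless it is generalized dicyclic or isomorphic to $Q_8\times C_4$.
\end{prop}

The centre of a non-abelian generalized dicyclic group has exponent $2$, and $Q_8\times C_4$ is not metacyclic. Thus a non-abelian metacyclic group of order at least $32$ has a GRR as soon as it has a central element of order greater than $2$.

\subsection{Metacyclic pairs}

Let $\G$ be a graph of order $N$. A \emph{pair} for $\G$ is an ordered pair $(\s,\tau)$ of automorphisms such that $\tau$ normalizes $\gen{\s}$ and $G=\gen{\s,\tau}$ is vertex-transitive. All subgroups of $\gen{\s}$ are normal in $G$. Hence $\gen{\s}$ is semiregular, and $G_v$ embeds in $G/\gen{\s}$ and is cyclic. Comparing orders, we get
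\begin{equation}\label{orbits}
|v^{\gen{\s}}|\,|v^{\gen{\tau}}|=N\cdot|\gen{\s}\cap\gen{\tau}|\cdot|G_v:G_v\cap\gen{\tau}|.
\end{equation}
We call the pair \emph{split} if $\gen{\s}\cap\gen{\tau}=1$, and \emph{exact} (at $v$) if $|v^{\gen{\s}}|\,|v^{\gen{\tau}}|=N$ for some vertex $v$. By \eqref{orbits}, a pair is exact at $v$ if and only if it is split and $G_v\leq\gen{\tau}$. By definition, $\G$ is a metacirculant if and only if it has an exact pair. (If $\s=1$, use $(\tau,1)$ instead.)

For any set $\pi$ of primes, $G(\pi)=\gen{\s_\pi}\gen{\tau_\pi}$ is a Hall $\pi$-subgroup of $G$. If $N$ is a $\pi$-number, then $G(\pi)$ is transitive. In that case $(\s_\pi,\tau_\pi)$ is again a pair, and it is split or exact whenever $(\s,\tau)$ is.

As in \cite{CZ2}, we use Cartesian products to enlarge examples.

\begin{lem}\label{product}
Let $\G$ be a connected pseudo metacirculant, and let $\Sigma$ be a connected circulant whose order is coprime to that of $\G$. Then $\G\,\Box\,\Sigma$ is a pseudo metacirculant.
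\end{lem}

\begin{proof}
Let $N$ and $\ell$ be the orders of $\G$ and $\Sigma$. The two graphs are connected and have no common Cartesian factor, so $\Aut(\G\,\Box\,\Sigma)=\Aut(\G)\times\Aut(\Sigma)$ by \cite[Corollary~6.12]{HIK}. If $(\s,\tau)$ is a split pair for $\G$ and $\gamma\in\Aut(\Sigma)$ is an $\ell$-cycle, then $(\s\gamma,\tau)$ is a split pair for the product.

Suppose that the product has a pair which is exact at $(v,w)$. Let $\pi$ be the set of prime divisors of $N$. Projecting to $\Aut(\G)$ and taking $\pi$-parts gives a pair for $\G$. For this pair the left side of \eqref{orbits} is a $\pi$-number dividing $N\ell$, so it equals $N$. Then $\G$ is a metacirculant, a contradiction.
\end{proof}

\section{Bad primes}\label{sec:bad}

A pair $(\s,\tau)$ is \emph{minimal} if $(\s^p,\tau)$ is not a pair for any prime $p\mid o(\s)$, and $(\s,\tau^p)$ is not a pair for any prime $p\mid o(\tau)$. Passing to powers turns any pair into a minimal one, and a split pair stays split.

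Let $(\s,\tau)$ be a pair for a graph $\G$ of order $N$, and fix a vertex $v$. We use the notation
\[
G=\gen{\s,\tau},\quad H=G_v,\quad n=o(\s),\quad m=N/n,\quad k=|H|,\quad \s^\tau=\s^r\ \ (r\geq 1).
\]
The setwise stabilizer of $v^{\gen{\s}}$ in $G$ is $\gen{\s}:H=\gen{\s,\tau^m}$. Hence $H$ is generated by an element
\[
h=\tau^m\s^j,\qquad 1\leq j\leq n.
\]
Since $|G:\gen{\s}|=mk$ and $h^k=1$, we have
\begin{equation}\label{meet}
\gen{\s}\cap\gen{\tau}=\gen{\tau^{mk}},\qquad \tau^{mk}=\s^{-j[k]_{r^m}}.
\end{equation}
We say that a prime $p$ is \emph{bad} if
\[
\nu_p(j)<\min\{\nu_p(n),\nu_p([m]_r)\}.
\]
The reason for this definition is the next lemma. The substitution in it was used in \cite[Proposition~5.9]{MS}, and the resulting congruence appears in \cite[Section~4]{CZ1}.

\begin{lem}\label{normalize}
After replacing $\tau$ by a suitable element of $\tau\gen{\s}$, every prime divisor of $o(\s^j)$ is bad. The replacement does not change $G,h,m,n,r$, the set of bad primes, or $\nu_p(j)$ for bad $p$. In particular, if there is no bad prime, then $G$ is generated by an exact pair.
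\end{lem}

\begin{proof}
By \eqref{power}, replacing $\tau$ by $\tau\s^l$ replaces $j$ by $j-l[m]_r$ modulo $n$. If $p$ is not bad, then $l[m]_r\equiv j\pmod{p^{\nu_p(n)}}$ has a solution. Choose $l$ to satisfy all these congruences and to be divisible by $p^{\nu_p(n)}$ for each bad $p$. If no prime is bad, then afterwards $\tau^m=h$ fixes $v$, so the pair is exact.
\end{proof}

\begin{lem}\label{bad}
Let $p$ be a bad prime for a minimal pair. Then $r^m\equiv1\pmod p$, $p\mid j$, $p^2\mid n$ and $p\mid m$. In particular, $p^3\mid N$. If moreover $p$ is odd and $r\equiv1\pmod p$, then
\begin{equation}\label{range}
1\leq\nu_p(j)<\min\{\nu_p(m),\nu_p(n)\},
\end{equation}
and so $p^4\mid N$.
\end{lem}

\begin{proof}
The prime $p$ divides $n$ and $[m]_r$, and hence also $r^m-1$. Let $K=\gen{\s^p,\tau}$. Every right coset of $K$ in $G$ has the form $K\s^i$, and
\[
K\s^ih=K\s^{ir^m+j}=K\s^{i+j}.
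\]
If $p\nmid j$, this gives $G=KH$. Then $K$ is transitive, contrary to minimality. Thus $p\mid j$, and $p^2\mid n$ because $p$ is bad.

Suppose that $p\nmid m$. Then $(\s,\tau^p)$ is a pair, so $t=o(\tau)$ is coprime to $p$ by minimality. Now $h^t=\s^{j[t]_{r^m}}$ lies in $H\cap\gen{\s}=1$, and $[t]_{r^m}\equiv t\pmod p$. Hence $\nu_p(j)\geq\nu_p(n)$, a contradiction. The last statement follows from \eqref{lte}.
\end{proof}

\begin{lem}\label{badsplit}
Let $p$ be a bad prime for a minimal split pair. Then
\begin{equation}\label{jk}
\nu_p(j)+\nu_p(k)\geq\nu_p(n),
\end{equation}
and so $p\mid k$. If $r\equiv1\pmod p$, then $p^{\nu_p(mk)}\mid q-1$ for some prime divisor $q$ of $n$.
\end{lem}

\begin{proof}
By Lemma~\ref{bad}, we may apply \eqref{lte} with $x=r^m$; when $p=2$, note that $r$ is odd and $m$ is even. As the pair is split, \eqref{meet} shows that $o(\tau)=mk$ and $n\mid j[k]_{r^m}$. This proves \eqref{jk}, and $p\mid k$ follows since $\nu_p(j)<\nu_p(n)$.

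Assume that $r\equiv1\pmod p$, and let $t=\tau^{mk/p}$, an element of order $p$. The integer
\[
r^{mk/p}-1=(r-1)\,[m]_r\,[k/p]_{r^m}
\]
has $p$-adic valuation at least $1+\nu_p(j)+(\nu_p(k)-1)\geq\nu_p(n)$. So $t$ centralizes $\s_p$.

Suppose that $t$ centralizes $\s$. Then $t$ is central in $G$. The element $h^{k/p}$ has order $p$ and equals $tx$ for some $x\in\gen{\s}$, so $x^p=1$. Since $r\equiv1\pmod p$, the element $x$ is central too. Thus $H$ contains a non-trivial central element, which is impossible.

Therefore $t$ acts non-trivially on $\gen{\s_q}$ for some prime $q\neq p$. As $\gen{t}$ is the only subgroup of order $p$ in $\gen{\tau_p}$, the group $\gen{\tau_p}$ embeds in $\Aut(\gen{\s_q})$. Its order $p^{\nu_p(mk)}$ therefore divides $q-1$.
\end{proof}

\section{Two constructions of pseudo metacirculants}\label{sec:con}

\subsection{Graphs with a normal abelian Sylow subgroup}

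The following graphs are a variant of \cite[Construction~A]{CZ2}. We use an abelian Sylow $p$-subgroup, which shortens the proof.

\begin{lem}\label{first}
Let $p$ be an odd prime, let $\alpha\geq3$, and let $\ell$ be a positive integer with $p\nmid\ell$ and $\gcd(\ell,p-1)>1$. Then there is a pseudo metacirculant of order $p^\alpha\ell$.
\end{lem}

\begin{proof}
Choose $\ld\in\mz_{p^2}^*$ of order $\gcd(\ell,p-1)$, so that $\ld\not\equiv1\pmod p$. Let
\[
G=(\gen{a}:\gen{t})\times\gen{b},\qquad o(a)=p^2,\quad o(t)=\ell,\quad o(b)=p^{\alpha-1},\quad a^t=a^\ld.
\]
Put $P=\gen{a,b}$, $E=\gen{a^p,b^{p^{\alpha-2}}}\cong C_p\times C_p$ and $H=\gen{a^pb^{p^{\alpha-2}}}$. Then $|H|=p$ and $HH^{t}=HH^{t^{-1}}=E$, so $H$ is core-free. Since $G=\gen{a}:\gen{bt}$, the graph
\[
\G=\Cos(G,H,H\{a^{\pm1},b^{\pm1},t^{\pm1}\}H)
\]
is a split weak metacirculant of order $p^\alpha\ell$.

For $i\in\mz_\ell$ and $x\in P$, we say that the vertex $Ht^ix$ lies in the \emph{layer} $L_i$ and in the \emph{column} $Ex$. It has four neighbours $Ht^ia^{\pm\ld^i}x$, $Ht^ib^{\pm1}x$ in $L_i$, and these lie in four different columns other than $Ex$. Its remaining neighbours are all the vertices of its own column in $L_{i-1}\cup L_{i+1}$.

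Identify $L_i$ with $P/H^{t^i}$. Then $\G[L_i]$ is the Cayley graph with connection set $\{a^{\pm\ld^i},b^{\pm1}\}$, and $P$ acts on it by translations. If $a^{e\ld^i}b^f\in H^{t^i}$ for integers $e,f$, then both are multiples of $p$, and if one is zero then the other is a multiple of $p^2$. So $|e|+|f|\geq6$ unless $e=f=0$. It follows that two vertices of $L_i$ have at most two common neighbours in $L_i$. It also follows that the only $4$-cycles of $\G[L_i]$ are the cycles $(x,xs,xss',xs')$, with $s,s'$ in the connection set and $s'\neq s^{\pm1}$.

\medskip
\noindent\textbf{Claim.} The automorphisms of $\G$ which act on every layer as a translation form a normal abelian Sylow $p$-subgroup $T$ of $\Aut(\G)$.
\medskip

Two vertices in different columns have at most two common neighbours. Indeed, if they are in the same layer, then so are all their common neighbours. Otherwise each common neighbour lies in the layer of one and the column of the other. Thus each side of a subgraph $K_{3,3}$ lies within a column. The two columns coincide, because a vertex has at most one neighbour in any column other than its own. On the other hand, every edge between two layers lies in a subgraph $K_{p,p}$. So the edges inside the layers are exactly those lying in no $K_{3,3}$. Hence $\Aut(\G)$ permutes the layers, and it induces on them a group of order dividing $2\ell$.

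Label an arc $(x,xs)$ in a layer by $s$. Two distinct arcs leaving a vertex have inverse labels exactly when they lie on no common $4$-cycle of the layer. Also, parallel arcs of a $4$-cycle have equal labels, and reversing an arc inverts its label. So an isomorphism between two layers induces the same bijection of labels at adjacent vertices, and hence at all vertices. It therefore conjugates translations to translations, and the translations form a normal subgroup of index dividing $8$ in $\Aut(\G[L_i])$. Thus the abelian $p$-group $T$ is normal in $\Aut(\G)$. It contains every $p$-element because $p\nmid2\ell$. This proves the Claim.

\medskip
Let $g\in T$ act on $L_i$ as $g_i\in P$. The edges between layers force $Eg_i=Eg_{i+1}$ for all $i$. So $g_i^p$ does not depend on $i$, and $g^p=g_0^p\in P$.

Suppose that $\G$ has an exact pair $(\s,\tau)$, and let $M=\gen{\s,\tau}$. After conjugation we may assume that the pair is exact at the vertex $v=H$. The group $M\cap T$ is a normal Sylow $p$-subgroup of the transitive group $M$, so it is transitive on $L_0$. By the previous paragraph, $M$ contains $x^p$ for every $x\in P$. Since $\alpha\geq3$, this gives $H\leq M_v\leq\gen{\tau}$. Now $H$ centralizes $\tau$, and it centralizes $\s_p\in T$. It also centralizes $\s_{p'}$, since $M\cap T$ and $\gen{\s_{p'}}$ are normal subgroups of $M$ of coprime orders. Thus $H$ is central in $M$ and fixes $v$, a contradiction.
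\end{proof}

\subsection{Graphs with circulant fibres}\label{sec:fibres}

Let $p$ be a prime, and let $m,n$ be powers of $p$ with $p^2\mid n$. We consider the group
\[
R=\gen{a,b\mid a^n=1,\ b^m=a^{n/p},\ a^b=a^\varepsilon}
\]
of order $mn$ in two cases: the \emph{abelian case}, where $\varepsilon=1$ and $n\mid m$, and the \emph{quaternion case}, where $\varepsilon=-1$ and $p=m=2$.

\begin{lem}\label{R}
There are no $x\in\gen{a}$ and $y\in R$ such that $R=\gen{x}:\gen{y}$.
\end{lem}

\begin{proof}
Otherwise $y=b^ia^l$ with $p\nmid i$. In both cases $y^m=b^{im}$, which generates the subgroup of order $p$ in $\gen{a}$. Hence $x=1$. But $o(y)=pm<|R|$.
\end{proof}

Let $q$ be a prime with $pm\mid q-1$, let $\ell>1$ be a power of $q$, and let $\ld\in\mz_\ell^*$ have order $pm$. Put $U=\gen{\ld^m}$, and put $U_x=\ld^iU$ for $x\in\gen{a}b^i$. The map $x\mapsto U_x$ is a homomorphism from $R$ onto $\gen{\ld}/U$ with kernel $\gen{a}$. Write $\pm U_x=U_x\cup(-U_x)$. Either $U=\{1,-1\}$ or $\ld$ has odd order, and so
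\begin{equation}\label{signs}
\pm U_x=\pm U_y\quad\text{if and only if}\quad\gen{a}x=\gen{a}y.
\end{equation}
Define permutations of $V=R\times\mz_\ell$ by
\[
\rho:(x,u)\mapsto(x,u+1),\qquad \hat a:(x,u)\mapsto(xa,u),\qquad \hat b:(x,u)\mapsto(xb,\ld u).
\]
Let $Q=\gen{\rho}$, and call its orbit $\{x\}\times\mz_\ell$ the \emph{fibre} over $x$. The element $\hat b$ has order $pm$ and normalizes the cyclic group $\gen{\rho\hat a}=Q\times\gen{\hat a}$, and $\gen{\hat b}$ acts faithfully on $Q$. Hence
\[
G=\gen{\rho\hat a}:\gen{\hat b}
\]
is a transitive split metacyclic group.

We call a connected graph $\G$ on $V$ \emph{admissible} if
\begin{enumerate}[\rm (i)]
\item $G\leq\Aut(\G)$;
\item $(x,u)\sim(x,u')$ exactly when $u'-u\in\pm U_x$;
\item each vertex has fewer than $q$ neighbours in each fibre other than its own.
\end{enumerate}
For such a graph let $X$ be the normalizer of $Q$ in $\Aut(\G)$. Each $g\in X$ has the form
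\begin{equation}\label{form}
(x,u)\mapsto(x^{\bar g},\mu_gu+f_g(x)),
\end{equation}
where $\bar g$ is a permutation of $R$ and $\rho^g=\rho^{\mu_g}$. By (ii),
\begin{equation}\label{mu}
\pm\mu_gU_x=\pm U_{x^{\bar g}}\qquad\text{for all }x\in R.
\end{equation}

\begin{lem}\label{criterion}
Let $\G$ be admissible, and suppose that $\bar g$ is a right translation of $R$ for every $g\in X$. Then $\G$ is a pseudo metacirculant.
\end{lem}

\begin{proof}
Identify $\bar g$ with an element of $R$. By \eqref{mu}, $\mu_g\in\pm U_{\bar g}$, so $\mu_g$ has order coprime to $q$.

Let $g\in X$ be a $q$-element. Then $\bar g=1$ and $\mu_g=1$. If the fibres over $x\neq y$ are joined by an edge, then the set $\{w\mid(x,0)\sim(y,w)\}$ is non-empty and invariant under adding $f_g(y)-f_g(x)$. So $f_g(x)=f_g(y)$ by (iii), and $g\in Q$ by connectedness. Thus $Q$ is a Sylow $q$-subgroup of its normalizer, and therefore of $\Aut(\G)$.

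Suppose that $\G$ has a pair $(\s,\tau)$ which is exact at $v$. We may assume that $M=\gen{\s,\tau}$ is a $\{p,q\}$-group. As $q>p$, its Sylow $q$-subgroup is normal, and it has order at least $\ell$ by transitivity. After conjugation we therefore have $Q\leq M\leq X$, and $R=\gen{\bar\s}\gen{\bar\tau}$.

Take $g\in M$ with $\bar g=b$. Then $\mu_g\neq1$ by \eqref{signs}. As $\mu_g$ has order coprime to $q$, the element $\mu_g-1$ is a unit of $\mz_\ell$. Hence $Q=[Q,g]\leq M'\leq\gen{\s}$. In particular $\mu_\s=1$, and so $\bar\s\in\gen{a}$ by \eqref{signs}. Moreover,
\[
\ell|R|=|v^{\gen{\s}}|\,|v^{\gen{\tau}}|\geq\ell\,o(\bar\s)\,o(\bar\tau).
\]
Therefore $R=\gen{\bar\s}:\gen{\bar\tau}$, contrary to Lemma~\ref{R}.
\end{proof}

\begin{lem}\label{abelian}
In the abelian case, let $S\subseteq R\setminus\{1\}$ be an inverse-closed generating set whose elements lie in distinct cosets of $\gen{a}$. Let $\G(S)$ have the edges in {\rm (ii)} and the edges $(x,u)\sim(sx,u)$ for $s\in S$. Then $\G(S)$ is a connected pseudo metacirculant.
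\end{lem}

\begin{proof}
Each fibre is connected and $S$ generates $R$, so $\G(S)$ is connected. It is clearly admissible. Since $G\leq X$ induces all right translations of $R$, it suffices by Lemma~\ref{criterion} to show that $\bar g=1$ whenever $g\in X$ and $\bar g$ fixes $1$. For such $g$ we have $\mu_g\in\pm U$ by \eqref{mu}, so $\bar g$ preserves every coset of $\gen{a}$ by \eqref{signs} and \eqref{mu}. Also $\bar g$ is an automorphism of $\Cay(R,S)$. If it fixes $x$, then it fixes every neighbour $sx$, because these lie in distinct cosets. Hence $\bar g=1$.
\end{proof}

\begin{lem}\label{quaternion}
In the quaternion case, let $\G$ have the edges in {\rm (ii)} and the edges
\[
(x,u)\sim(bx,u+w)\quad(w\in U_x),\qquad (x,u)\sim(abx,u+w)\quad(w\in U_x\cup\{0\}).
\]
Then $\G$ is a connected pseudo metacirculant.
\end{lem}

\begin{proof}
Here $q\geq5$, $U=\{1,-1\}$ and $\ld^2=-1$. The elements $b,b^{-1},ab,(ab)^{-1}$ are distinct and generate $R$. As $s$ runs through them, the neighbours of $(x,0)$ in the fibre over $sx$ are given by the sets
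\[
U_x,\qquad \ld U_x,\qquad U_x\cup\{0\},\qquad \ld U_x\cup\{0\},
\]
respectively. Since $U_{xa}=U_x$ and $U_{xb}=\ld U_x$, the graph is admissible. The four sets are distinct, and each has sum zero and size coprime to $q$. So none of them is a translate of another. An element $g\in X$ maps each of these sets $W$ to a translate of $\mu_gW$, and by \eqref{mu} the set $\mu_gW$ is the corresponding set at $x^{\bar g}$. Hence $(sx)^{\bar g}=sx^{\bar g}$ for all four $s$ and all $x$. Thus $\bar g$ is a right translation, and Lemma~\ref{criterion} applies.
\end{proof}

\section{Proof of Theorem~\ref{pseudo}}\label{sec:pseudo}

Let $\G$ be a pseudo metacirculant of order $N$. Take a minimal split pair, with the notation of Section~\ref{sec:bad}. There is a bad prime $p$ by Lemma~\ref{normalize}, and $\alpha=\nu_p(m)+\nu_p(n)\geq3$ by Lemma~\ref{bad}.

If $r\not\equiv1\pmod p$, let $q$ be a prime dividing the order of $r$ modulo $p$. Since $r^m\equiv1\pmod p$, the prime $q$ divides both $m$ and $p-1$, and (a) holds.

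Assume that $r\equiv1\pmod p$, and put $c=\nu_p(m)+\nu_p(k)$. By Lemmas~\ref{bad} and \ref{badsplit}, we have $c\geq\nu_p(m)+1\geq2$, and $p^c\mid q-1$ for some prime $q\mid N$. If $p=2$, this gives (b). If $p$ is odd, then $\alpha\geq4$, and \eqref{range} and \eqref{jk} give
\[
c\geq\nu_p(j)+1+\nu_p(k)\geq\nu_p(n)+1.
\]
Hence $c\geq\max\{\nu_p(m),\nu_p(n)\}+1\geq\lceil\alpha/2\rceil+1$, and (c) holds.

Conversely, in case (a) apply Lemma~\ref{first} with $\ell=N/p^\alpha$. In the other two cases let $\ell=q^{\nu_q(N)}$. By Lemma~\ref{product}, it is enough to find a connected pseudo metacirculant of order $p^\alpha\ell$. In case (b), apply Lemma~\ref{quaternion} with $n=2^{\alpha-1}$. In case (c), apply Lemma~\ref{abelian} with
\[
m=p^{\lceil\alpha/2\rceil},\qquad n=p^{\lfloor\alpha/2\rfloor},\qquad S=\{b^{\pm1},(ab^2)^{\pm1}\}.
\]
The elements of $S$ lie in distinct cosets of $\gen{a}$ because $m\geq9$. \qed

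\section{Proof of Theorem~\ref{nonsplit}}\label{sec:nonsplit}

\subsection{Existence}

A GRR of a non-split metacyclic group is a non-split weak metacirculant. All the orders $N$ in the theorem are at least $32$. By Proposition~\ref{grr} and the remark after it, we only need a non-abelian, non-split metacyclic group $G$ of order $N$ with a central element of order greater than $2$. Write $N=p^\alpha\ell$ with $p\nmid\ell$, where $p=2$ in case (a). Note that the Sylow subgroups of a split metacyclic group are split.

In case (a) with $\ell>1$, take $G=Q_{2^\alpha}\times C_\ell$. The generalized quaternion group is non-split, being non-cyclic with only one involution. If $\ell=1$, then $\alpha\geq5$, and we take
\[
G=\gen{a,b\mid a^{2^{\alpha-2}}=1,\ b^4=a^{2^{\alpha-3}},\ a^b=a^{-1}}.
\]
Here $b^2$ is central of order $4$, and $z=b^4$ lies in $G'$. Every element outside the subgroup $C=\gen{a,b^2}$ has fourth power $z$. If $G=\gen{x}:\gen{y}$, then $z\in\gen{x}$, so $\gen{y}\cap\gen{a}=1$. This forces $y\in C$ and $y^2=1$. Then $x\notin C$ has order $8$ and $|G|\leq16$, a contradiction.

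In case (b), take $G=P\times C_\ell$, where
\[
P=\gen{a,b\mid a^{p^3}=1,\ b^{p^{\alpha-3}}=a^{p^2},\ a^b=a^{1+p}}.
\]
For $\alpha\geq6$ this group has order $p^\alpha$ and is non-split, by the classification of metacyclic $p$-groups \cite[Theorem~2.1]{XZ}. (In the notation of \cite[Lemma~3.1]{ZZ}, its parameters are $r=s=u=1$ and $t=\alpha-5$, and the group is non-split exactly when $stu\neq0$.)

In case (c), take $G=C_\ell:P$, where
\[
P=\gen{a,b\mid a^{p^2}=1,\ b^{p^{\alpha-2}}=a^p,\ a^b=a^{1+p}}.
\]
Here $a$ centralizes $C_\ell$, while $b$ induces an automorphism of order $p$ on the Sylow $q$-subgroup $Q$ of $C_\ell$ and centralizes its other Sylow subgroups. Then $C_\ell\times\gen{a}$ is a cyclic normal subgroup with cyclic quotient, $a^p$ is central of order $p$, and $G'=Q\times\gen{a^p}$. Suppose that $G=\gen{x}:\gen{y}$. After conjugation, $P=\gen{x_p}:\gen{y_p}$. Since $Q\leq G'\leq\gen{x}$, we have $x_p\in C_P(Q)=\gen{a,b^p}$. So $y_p=b^ia^l$ with $p\nmid i$. As $\alpha\geq4$, \eqref{lte} and \eqref{power} give $y_p^{p^{\alpha-2}}=a^{pi}$, which is a non-trivial element of $\gen{x}\cap\gen{y}$. Hence $G$ is non-split.

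\subsection{Non-existence}

A non-split metacyclic $p$-group can act faithfully and transitively on only $p^5$ points. The next lemma shows that a graph admitting such an action always has a split transitive group as well.

\begin{lem}\label{p5}
Let $p$ be an odd prime, and let $\G$ be a graph whose order is not divisible by $p^6$. Suppose that $P\times K\leq\Aut(\G)$ is vertex-transitive, where $P$ is a metacyclic $p$-group and $p\nmid|K|$. Then $\Aut(\G)$ has a split metacyclic $p$-subgroup $P^*$ which centralizes $K$ and for which $P^*\times K$ is vertex-transitive.
\end{lem}

\begin{proof}
We may assume that $P\neq 1$. Fix a vertex $v$. Normal subgroups of $P$ are normal in $P\times K$, so $P$ is faithful on $v^P$. We may replace $P$ by any subgroup which is transitive on $v^P$. So we may assume that $P$ is generated by a minimal pair $(a,b)$ for $\G[v^P]$, and we use the notation of Section~\ref{sec:bad} for this pair. Then $mn\leq p^5$.

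If $p$ is not bad, then $P$ is split by Lemma~\ref{normalize}. Assume that $p$ is bad. As $P$ is a $p$-group, $r\equiv1\pmod p$. By \eqref{range}, we have $\nu_p(j)=1$, $p^2\mid m$ and $n\in\{p^2,p^3\}$. Changing the generator $a$, we may assume that $h=b^ma^p$. By \eqref{lte} and \eqref{power}, there is an integer $l$ coprime to $p$ such that $y=b^{m/p}a^l$ satisfies $y^p=h$. Note that $P=\gen{b,y}$. If $h=1$, then $P'\leq\gen{a^p}\leq\gen{b}$ and $y^p=1$, so $P$ is split.

Assume that $h\neq1$. Then $h$ is not central in $P$. As $b^m$ is central, $a^p$ is not. This forces $n=p^3$, $m=p^2$ and $r=1+ps$ with $p\nmid s$. Put $z=a^{p^2}$, a central element of order $p$. The element $h^p=b^{p^3}z$ is central, and hence trivial. Thus
\[
o(h)=p,\qquad z\in\gen{b},\qquad h^b=hz^s.
\]
The normal subgroup $C=\gen{a,b^p}\times K$ has index $p$ in $P\times K$ and contains the stabilizer $P_v\times K_v$. So it has $p$ orbits $\Delta_i=(v^C)^{b^i}$, $i\in\mz_p$. Since $h$ is central in $C$, it fixes $\Delta_0$ pointwise. Hence $h^{b^i}=hz^{si}$ fixes $\Delta_i$ pointwise, that is, $h$ acts on $\Delta_i$ as $z^{-si}$.

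Let $w$ be the permutation which acts on $\Delta_i$ as $z^{si(i+1)/2}$ for each $i$. It is well defined because $p$ is odd. On the union of any two of the sets $\Delta_i$ it agrees with an element of $\gen{h,z}$, so $w\in\Aut(\G)$. Moreover, $w$ centralizes $C$, $w^p=1$ and $w^b=wh$. We also have
\[
y^b=ya^{pls}=yb^{-p^2ls}h^{ls}.
\]
Therefore $y^*=yw^{-ls}$ satisfies $(y^*)^b=y^*b^{-p^2ls}$, and so it normalizes $\gen{b}$. Since $y\in C$, we have $(y^*)^p=h$, which has order $p$ and does not commute with $b$. Hence $P^*=\gen{b}:\gen{y^*}$ is a split metacyclic $p$-group centralizing $K$. It contains $z$, and it induces the same group as $P$ on the set of $\gen{z}$-orbits. So $P^*\times K$ is vertex-transitive.
\end{proof}

\begin{lem}\label{Q8}
Every Cayley graph of $Q_8\times C_3$ is a metacirculant.
\end{lem}

\begin{proof}
Let $G=Q_8\times\gen{c}$. Write the connection set as $S=S_0\cup S_1c\cup S_1^{-1}c^{-1}$, where $S_0,S_1\subseteq Q_8$ and $S_0=S_0^{-1}$. The elements of order $4$ in $Q_8$ form three inverse pairs. We choose generators $x,y$ and an involutory automorphism $\phi$ of $Q_8$ as follows.
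\begin{enumerate}[\rm (1)]
\item If some inverse pair is contained in $S_1$ or disjoint from it, choose $x,y$ so that this pair is $\{xy,(xy)^{-1}\}$. Let $x^\phi=x^{-1}$ and $y^\phi=y^{-1}$. Then $\phi$ fixes $xy$.
\item Otherwise $S_1$ contains exactly one element of each pair. Choose two of these three elements, $x$ and $y$, which are both in $S_0$ or both outside it. Let $x^\phi=y^{-1}$ and $y^\phi=x^{-1}$. Then $\phi$ inverts $xy$.
\end{enumerate}
In both cases $S_0^\phi=S_0$ and $S_1^\phi=S_1^{-1}$. Extend $\phi$ to $G$ by $c^\phi=c^{-1}$. Then $S^\phi=S$, so $G:\gen{\phi}$ acts on the graph. Let $t=x\phi$. This element inverts $c$ and maps the vertex $1$ to $x^\phi$.

In case (1), $t$ is an involution which inverts the element $xyc$ of order $12$ and interchanges its two orbits. So $(xyc,t)$ is an exact pair. In case (2), $t^2=xy^{-1}$ has order $4$ and $x^\phi\notin\gen{xy^{-1}}$, so $t$ acts on the subset $Q_8$ as an $8$-cycle. Then $(c,t)$ is an exact pair.
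\end{proof}

\begin{lem}\label{small}
Every weak metacirculant of order $8$, $16$ or $24$ is split.
\end{lem}

\begin{proof}
Take a minimal pair and modify it as in Lemma~\ref{normalize}. The conclusions of Lemma~\ref{bad} still hold, so no odd prime is bad, and we may assume that $2$ is bad. Then $m$ and $j$ are even, $n\in\{4,8,12\}$, and $o(\s^j)$ is a power of $2$. The inequality defining a bad prime leaves the following possibilities, with $r$ read modulo $n$:
\begin{enumerate}[\rm (1)]
\item $(m,n,j)=(4,4,2)$;
\item $(m,n,j,r)=(6,4,2,-1)$ or $(2,12,6,7)$;
\item $m=2$, $j=n/2$ and $r=-1$;
\item $m=2$, $n=8$, $j\equiv2\pmod4$ and $r\equiv3\pmod4$.
\end{enumerate}
In (1) and (2), both $\tau^2$ and $\s^j$ are central, so $h=1$ and $G$ is regular. In (1), $\tau^2\s$ is an involution and $G=\gen{\tau}:\gen{\tau^2\s}$. In (2), $G\cong Q_8\times C_3$ and Lemma~\ref{Q8} applies.

In (3) and (4), write $(i,u)$ for the vertex $v^{\tau^i\s^u}$, where $i\in\{0,1\}$ and $u\in\mz_n$. Then
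\[
(0,u)^\tau=(1,ru),\qquad(1,u)^\tau=(0,ru-j).
\]
So the set $W=\{u\mid(0,0)\sim(1,u)\}$ satisfies $W=j-rW$. We claim that $-rW=W$. This is clear in (3). In (4), applying the relation twice gives $W=W+j(1-r)=W+4$, and the claim follows because $-r\equiv1\pmod4$.

Now let $t$ be the involution $(i,u)\mapsto(1-i,ru)$. It preserves the edges between the two orbits of $\gen{\s}$, by the claim. It preserves the other edges because it agrees with $\tau$ on one orbit and with $\tau\s^j$ on the other. As $\s^t=\s^r$, the pair $(\s,t)$ is exact.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{nonsplit}]
Let $\G$ be a weak metacirculant whose order $N$ satisfies none of (a), (b), (c). By Lemma~\ref{small}, we may assume that $8\nmid N$. Take a minimal pair and modify it as in Lemma~\ref{normalize}. Let $\pi$ be the set of bad primes $p$ with $r\equiv1\pmod p$. By \eqref{meet}, the group $\gen{\s}\cap\gen{\tau}$ lies in $\gen{\s^j}$. It is also centralized by $\tau$, so it is a $\pi$-group. Hence $G(\pi')$ is split.

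Let $p\in\pi$. By Lemma~\ref{bad}, $p$ is odd and $p^4\mid N$. Since (c) fails, no prime divisor of $n$ is congruent to $1$ modulo $p$, so $\tau_p$ centralizes $\s_{p'}$. Since $r\equiv1\pmod p$, the element $\tau_{p'}$ centralizes $\s_p$. Thus the Sylow subgroup $G(p)$ is a direct factor of $G$, and
\[
G=G(\pi')\times\prod_{p\in\pi}G(p).
\]
Since (b) fails, Lemma~\ref{p5} lets us replace the factors $G(p)$, one at a time, by split metacyclic $p$-groups. The resulting vertex-transitive group is a direct product of split metacyclic groups of pairwise coprime orders, and so it is split metacyclic.
\end{proof}

\section{Proof of Theorem~\ref{valency}}\label{sec:valency}

\begin{lem}\label{four}
A connected split weak metacirculant of valency at most $4$ is a metacirculant.
\end{lem}

\begin{proof}
Suppose that $\G$ is a counterexample. Take a minimal split pair and a bad prime $p$, with the notation of Section~\ref{sec:bad}, and write $\G=\Cos(G,H,D)$. By Lemmas~\ref{bad} and \ref{badsplit}, $p$ divides $j$, $m$ and $k$, and $p^2\mid n$.

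The subgroup $L=\gen{\s,\tau^p}$ is normal of index $p$ in $G$. Let $Y$ be the normalizer in $G$ of the subgroup of order $p$ of $H$. Both $L$ and $Y$ are proper subgroups containing $H$, so neither contains $D$. If $g\notin Y$, then $p\nmid|H\cap H^g|$ because $H$ is cyclic, and so the $H$-orbit of $v^g$ has length divisible by $p$.

Suppose first that $p$ is odd. Then $H$ has an orbit of length $3$ on the neighbours of $v$, and there is at most one further neighbour. So all $H$-orbits on the neighbours are self-paired. Hence $Lg=Lg^{-1}$ for all $g\in D$, which gives $D\subseteq L$, a contradiction.

Thus $p=2$. The subgroup $F=\gen{\s^2,\tau^2}$ is normal in $G$, contains $H$, and satisfies $G/F\cong C_2\times C_2$. It contains every involution $\tau^i\s^l$ of $G$. Indeed, $i$ is even because $4\mid o(\tau)$, and then $l$ is even because $4\mid l(1+r^i)$. For $g\in D$ put $d(g)=|H\{g,g^{-1}\}H|/|H|$. We have $d(g)\geq2$ if $g\notin Y$, and we need two more bounds.

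\medskip
\noindent\textbf{Claim.} If $g\notin F\cup Y$, then $d(g)\geq4$. If $g\notin L$, then $d(g)\geq2$.
\medskip

Let $g\notin F\cup Y$. The $H$-orbit of $v^g$ has even length, so it suffices to show that it is not self-paired. Otherwise some $x\in Hg$ interchanges $v$ and $v^g$. Then $x^2\in H\cap H^g$ has odd order, so some odd power of $x$ is an involution outside $F$. This is impossible.

Now let $g=\tau^i\s^l$ with $i$ positive and odd, and suppose that $d(g)=1$. Then $g^2\in H$, and so $g^m\in H$. The elements $g^m$ and $h^i$ of $H$ agree modulo $\gen{\s}$, so they are equal. By \eqref{power},
\[
l[m]_{r^i}\equiv j[i]_{r^m}\pmod n.
\]
Here $[i]_r$ and $[i]_{r^m}$ are odd, and $[m]_{r^i}[i]_r=[m]_r[i]_{r^m}$. Hence $\nu_2(j)\geq\min\{\nu_2(n),\nu_2([m]_r)\}$. This contradicts the fact that $2$ is bad, and proves the Claim.

\medskip
By connectedness we can choose $g_1\in D\setminus L$ and $g_2\in D\setminus F\gen{g_1}$. If one of them lies outside $Y$, then the valency is at least $d(g_1)+d(g_2)\geq5$. Otherwise choose $g_3\in D\setminus Y$. The three sets $H\{g_i,g_i^{-1}\}H$ are disjoint, so the valency is at least $2+1+2=5$. Both cases are contradictions.
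\end{proof}

\begin{proof}[Proof of Theorem~\ref{valency}]
The lower bound in (a) is Lemma~\ref{four}. The lower bound in (b) holds because connected regular graphs of valency at most $2$ are circulants. For the examples we use the group $R$ of Section~\ref{sec:fibres} in the abelian case with $p=2$ and $m=n=4$. Put $y=ab^2$, so that $R=\gen{b}\times\gen{y}\cong C_8\times C_2$.

(a) Take $\ell=q=17$. The elements $b,b^{-1},y,b^4$ lie in distinct cosets of $\gen{a}$. By Lemma~\ref{abelian}, the graphs $\G(\{b^{\pm1},y\})$ and $\G(\{b^{\pm1},y,b^4\})$ are connected pseudo metacirculants of order $272$, with valencies $5$ and $6$. All larger valencies are obtained from Lemma~\ref{product}, using circulants of even valency and large prime order.

(b) Let $d\geq3$. Choose a prime $q>d$ with $q\equiv1\pmod4$, and $\iota\in\mz_q$ with $\iota^2=-1$. Let $\chi:R\to\mz_q^*$ be the homomorphism with kernel $\gen{a}$ and $\chi(b)=\iota$, so that $\chi(y)=-1$. Define $\G$ on $R\times\mz_q$ by
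\[
(x,u)\sim(b^{\pm1}x,u),\qquad(x,u)\sim(yx,u+w\chi(x))\quad(1\leq w\leq d-2).
\]
This graph has valency $d$. The maps $(x,u)\mapsto(xg,\chi(g)u+c)$, with $g\in R$ and $c\in\mz_q$, form a regular group $G$ of automorphisms. Those with $g=1$ form a normal subgroup $Q\leq G'$ of order $q$. The centralizer $C_G(Q)\cong Q\times\gen{a}$ is cyclic with cyclic quotient, so $G$ is metacyclic. If $G=\gen{\s}:\gen{\tau}$, then $Q\leq\gen{\s}\leq C_G(Q)$, and passing to $G/Q\cong R$ contradicts Lemma~\ref{R}. So $G$ is non-split.

The quotient of $\G$ by $Q$ is the prism $\Cay(R,\{b^{\pm1},y\})$, and $\G$ contains the path
\[
(1,0),\ (b,0),\ (yb,\iota),\ (y,\iota),\ (1,\iota-1).
\]
Hence $\G$ is connected. Since $d<q$, the vertex stabilizers in $\Aut(\G)$ have order coprime to $q$, and $Q$ is a Sylow $q$-subgroup of $\Aut(\G)$. If $\G$ had a split pair, then it would have one generating a $\{2,q\}$-group, and a conjugate of this group would normalize $Q$. As $G$ is regular and non-split, it remains to show that $G$ is the normalizer of $Q$ in $\Aut(\G)$.

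Let $g$ normalize $Q$ and fix $(1,0)$, and write it in the form \eqref{form}. Then $\bar g$ is an automorphism of the prism fixing $1$, so it is the identity or the map $x\mapsto x^{-1}$. The edges of the first kind show that $f_g$ is zero on $\gen{b}$ and has a constant value $c$ on $y\gen{b}$. Let $e=(d-1)/2\in\mz_q^*$ be the mean of $1,\dots,d-2$. Averaging over the neighbours of $(x,0)$ in the fibre over $yx$, we obtain
\[
\mu_g\chi(x)e+c=\chi(x^{\bar g})e\qquad\text{for all }x\in\gen{b}.
\]
Taking $x=1$ and $x=b^2$ gives $c=0$ and $\mu_g=1$. Taking $x=b$ then gives $\bar g=1$. Thus $g=1$, as required.
\end{proof}

\end{document}
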